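\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\ldr}{\mathsf{ldr}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tO}{\widetilde{O}}

\title{R\"acke Decompositions in a Constant Number of\\ Adaptive Massively Parallel Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cut problems on weighted undirected graphs in the \emph{Adaptive Massively Parallel Computation} (AMPC) model, with $O(n^\epsilon)$ memory per machine for any constant $0<\epsilon<1$. In 2022, Hajiaghayi, Knittel, Olkowski, and Saleh approximated the global minimum cut in $O(\log\log n)$ rounds of this model. Their method is random contraction, which destroys cuts much larger than the minimum. It therefore does not reach minimum $s$-$t$ cut, sparsest cut, or balanced separator.

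We give an $O(1)$-round AMPC algorithm that samples a \emph{R\"acke decomposition}: a tree that underestimates no cut and preserves each cut, in expectation, within a factor $(\log n)^{O(1/\epsilon)}$. The total memory is $\tO(m)+O(n^{1+\epsilon})$. This yields $O(1)$-round polylogarithmic approximations for minimum $s$-$t$ cut, multiway cut, sparsest cut with general demands, balanced separator, and Min $k$-Cut for every $k$. Finally, we obtain the same results without adaptivity in $O(\log n)$ MPC rounds, which is optimal under the 1-vs-2 Cycle Conjecture.
\end{abstract}

\section{Introduction}

The \emph{Massively Parallel Computation} (MPC) model of Karloff et al.~\cite{KSV} describes systems such as MapReduce and Spark. The input is spread over many machines, and the main cost is the number of communication rounds. An algorithm is \emph{fully scalable} if it works with $O(n^\epsilon)$ memory per machine for every constant $\epsilon>0$. In this regime, the 1-vs-2 Cycle Conjecture~\cite{YV} asserts that even connectivity takes $\Omega(\log n)$ rounds. The \emph{Adaptive} MPC (AMPC) model of Behnezhad et al.~\cite{B19} lets machines query a shared read-only table during a round. With this ability, connectivity takes $O(1)$ rounds~\cite{B20}.

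The next question is how much of the cut structure of a graph can be found as quickly. For the global minimum cut, Ghaffari and Nowicki~\cite{GN} gave a $(2+\epsilon)$-approximation in $O(\log n\log\log n)$ MPC rounds. Hajiaghayi, Knittel, Olkowski, and Saleh~\cite{HKOS} reduced this to $O(\log\log n)$ rounds in AMPC, and derived a $(4+\epsilon)$-approximation of Min $k$-Cut in $O(k\log\log n)$ rounds. Both works contract random edges and need the desired cut to survive. A minimum $s$-$t$ cut or a balanced separator can be polynomially heavier than the global minimum cut, and then it almost never survives.

The general sequential tool for such problems is due to R\"acke~\cite{R08}. He showed that every graph has a distribution over trees that preserves each cut within a factor $O(\log n)$ in expectation. M\k{a}dry~\cite{Mad} showed how to sample such a tree in close to linear time with a polylogarithmic loss. Both constructions use multiplicative weights, so each tree depends on the earlier ones. The closest parallel result is by Agarwal et al.~\cite{AKL}. In near-linear work and polylogarithmic depth, they build a single tree that preserves all cuts within $O(\log^9 n)$, and they compute $(1+\epsilon)$-approximate maximum flows. Simulating their algorithm takes polylogarithmically many rounds.

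In this paper, we sample a tree of polylogarithmic quality in $O(1)$ AMPC rounds, and in $O(\log n)$ MPC rounds.

\subsection{Adaptive Massively Parallel Computation (AMPC)}

The input is a connected undirected graph with $n$ vertices, $m$ edges, and positive integer weights bounded by a polynomial in $n$. In an MPC round, each machine computes locally and then sends and receives $O(n^\epsilon)$ words. In an AMPC round, each machine makes $O(n^\epsilon)$ reads from the table written in the previous round, and each read may depend on the earlier answers. It then writes $O(n^\epsilon)$ words to the next table. AMPC simulates MPC with no loss~\cite{B19}.

Sorting, prefix sums, aggregation by key, and batches of non-adaptive lookups take $O(1)$ MPC rounds~\cite{GSZ}. Connected components and minimum spanning forests take $O(1)$ AMPC rounds~\cite[Theorem 1]{B20}, or $O(\log n)$ MPC rounds, with $\tO(n+m)$ total memory. Here $\tO$ hides polylogarithmic factors. All our local computations take polynomial time.

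We assume that $n$ is large, and ``w.h.p.'' means with probability $1-n^{-\Omega(1)}$. A run \emph{fails} if one of our w.h.p.\ statements is violated. Failed runs contribute zero to the expectations that we bound.\footnote{Real random variables are truncated to $O(\log n)$ bits. This changes a run with probability $1/\mathrm{poly}(n)$, which we also count as failure.}

\subsection{Our Contributions and Methods}

Write $w(A,B)$ for the weight of the edges between disjoint sets $A$ and $B$, and let $\delta(X)=w(X,V\setminus X)$.

\begin{definition}\label{def:tree}
A \textbf{decomposition tree} of $G=(V,E,w)$ is a tree $T$ whose nodes include $V$. Each node has a \textbf{location} in $V$, and each $v\in V$ is located at itself. Each tree edge $f$ has a capacity $c(f)\ge\delta(V_f)$, where $V_f\subseteq V$ is the set of graph vertices on one side of $f$.

For $X\subseteq V$, let $\load_T(X)$ be the total capacity of the tree edges with exactly one end located in $X$. A random decomposition tree has \textbf{quality} $\alpha$ if $\E[\load_T(X)]\le\alpha\,\delta(X)$ for every $X\subseteq V$.
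\end{definition}

Every decomposition tree satisfies $\load_T(X)\ge\delta(X)$ for all $X$ (Observation~\ref{obs:dom}). Our main result is the following.

\begin{theorem}\label{thm:ampc}
For every constant $0<\epsilon<1$, there is an $O(1)$-round AMPC algorithm with $O(n^\epsilon)$ memory per machine and $\tO(m)+O(n^{1+\epsilon})$ total memory that w.h.p.\ samples a decomposition tree of quality $(\log n)^{O(1/\epsilon)}$.

With $\tO(n+m)$ total memory, $O(\log\log n)$ rounds give quality $(\log n)^{O(\log\log n)}$.
\end{theorem}

The construction also works without adaptivity.

\begin{theorem}\label{thm:mpc}
For every constant $0<\epsilon<1$, there is an $O(\log n)$-round MPC algorithm with $O(n^\epsilon)$ memory per machine and $\tO(m)+O(n^{1+\epsilon})$ total memory that w.h.p.\ samples a decomposition tree of quality $(\log n)^{O(1/\epsilon)}$.
\end{theorem}

Many cut problems can then be solved on the tree.

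\begin{theorem}\label{thm:apps}
With $O(n^\epsilon)$ memory per machine and $\tO(m+n^{1+\epsilon})$ total memory, each problem below can be approximated w.h.p.\ within a factor $(\log n)^{O(1/\epsilon)}$ in $O(1)$ AMPC rounds, and in $O(\log n)$ MPC rounds:
\begin{enumerate}
\item minimum $s$-$t$ cut (hence the maximum flow value), and multiway cut;
\item sparsest cut, with product demands or with any list of $\tO(m)$ weighted demand pairs;
\item balanced separator, where the output has at least $n/4$ vertices on each side and is compared with the best cut having at least $n/3$ on each side;
\item Min $k$-Cut, for any $2\le k\le n$.
\end{enumerate}
Under the 1-vs-2 Cycle Conjecture, each of these tasks needs $\Omega(\log n)$ MPC rounds.
\end{theorem}

To our knowledge, no fully scalable sublogarithmic-round algorithm with a polylogarithmic guarantee was known for items 1--3. For item 4, our ratio is weaker than the $4+\epsilon$ of~\cite{HKOS}, while the number of rounds depends on neither $n$ nor $k$. Compared with~\cite{AKL}, the gain is in rounds. Our tree preserves each cut in expectation rather than all cuts at once, we do not output a flow, and the exponent of our logarithm is large.

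Like M\k{a}dry~\cite{Mad}, we replace the graph by a forest attached to a smaller graph, sparsify, and recurse. (Ghaffari et al.~\cite{GKKLP} use this recursion in the distributed setting.) For $O(1)$ rounds, each level must shrink the graph by a factor $n^{\Omega(1)}$, lose only a polylogarithmic factor, and do so without iterating. We achieve this in three steps.

First, we cover the graph by overlapping \emph{regions} that fit on one machine. Every small vertex set can be split into parts that lie inside regions, and this multiplies its boundary by at most $7$. The regions come from local augmenting-path searches in the style of~\cite{CHILP,FNSYY}. These searches repeatedly push a minimum cut outward, as in the enumeration of important separators; see~\cite{ALLS} for a local version of that enumeration, whose cost is exponential in the cut size.

Second, we turn the regions into disjoint clusters, so that no small set contains much more inter-cluster weight than its own boundary. Earlier tree constructions reach a similar condition by repeatedly finding and merging a violating set~\cite{BKR,HHR,RST}. We reach it in one step. Each region solves a few minimum cut problems independently. By submodularity, \emph{every} suitably ordered union of the solutions has a boundary that is light inside all small sets. The clusters come from overlaying polylogarithmically many random unions.

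Third, after contracting the clusters, all small sets expand. Hence a random walk of polylogarithmic length has a transition matrix of nearly low rank; this link between small-set expansion and rank goes back to Arora et al.~\cite{ABS}. Each cluster picks the end of its walk as its \emph{leader}. The walks are short, so they rarely cross a given cut. The rank is low, so we can correlate the choices to produce few distinct leaders.

\section{Decomposition Trees in AMPC}\label{sec:main}

We start with the easy direction of Definition~\ref{def:tree}.

\begin{observation}\label{obs:dom}
For any set $F$ of edges of a decomposition tree $T$, the graph edges whose ends lie in different components of $T-F$ have total weight at most $c(F)$. In particular, $\delta(X)\le\load_T(X)$.
\end{observation}

Indeed, each such graph edge leaves $V_f$ for some $f\in F$. On graphs that fit on one machine, we use R\"acke's theorem.

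\begin{lemma}[R\"acke~\cite{R08}]\label{lem:racke}
For a connected graph on $N\le n$ vertices, one can sample in polynomial time a decomposition tree with $O(N)$ nodes and quality $O(\log n)$.
\end{lemma}

R\"acke proves more: routing $c(f)$ units between the locations of the ends of each $f$ has expected congestion $O(\log n)$ on every edge. Summing over a cut gives the lemma. The size bound follows by splicing out internal nodes with one child, which increases no load.

We need two more standard tools. Their proofs, and all other omitted proofs, are in the appendix.

\begin{lemma}\label{lem:sparsify}
Let $G$ have $N$ vertices and $M$ edges, where $\log n\le N\le n$. In $O(1)$ AMPC rounds or $O(\log n)$ MPC rounds, with $\tO(n+M)$ total memory, one can compute an integer-weighted graph on the same vertices that w.h.p.\ has $O(N\log^4 n)$ edges and a cut function $\tilde\delta$ with $\delta\le\tilde\delta\le4\delta$.
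\end{lemma}

\begin{lemma}[Correlated sampling~\cite{KT,BNS}]\label{lem:clock}
Let $\xi(j)$ be independent exponential variables of mean $1$. For a distribution $p$, let $\sigma(p)$ be the index $j$ minimizing $\xi(j)/p(j)$. Then $\sigma(p)$ has law $p$, the minimum is exponential with mean $1$, and $\Pr[\sigma(p)\ne\sigma(q)]\le\|p-q\|_1$.
\end{lemma}

From now on, $G=(V,E,w)$ is the graph at the current level of the recursion. It has $N\le n$ vertices, $M$ edges, and total weight $w(E)\le n^{O(1)}$. Parallel edges are always merged. Each level has an integer parameter $\tau$ with $\log^{13}n\le\tau\le n$. Let $\vol(W)$ be the number of edge endpoints in $W$, ignoring weights. We call $W$ \textbf{small} if $\vol(W)\le\tau$. Put
\[
I=\lceil\log_{6/5}(8\tau^2)\rceil,\qquad L=8\tau\cdot2^I=O(\tau^9).
\]

\begin{algorithm}[ht]
\KwData{A connected weighted graph $G$ on $N$ vertices.}
\KwResult{A random decomposition tree of $G$.}
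\lIf{$N\le2L$}{\KwRet{the tree of Lemma~\ref{lem:racke}, computed on one machine}}
Replace $G$ by its sparsifier (Lemma~\ref{lem:sparsify})\;
Cover the small sets of $G$ by regions (Section~\ref{sec:cover})\;\label{line:cover}
Turn the regions into a clustering (Section~\ref{sec:cluster})\;
Choose leaders, and build a forest $\Phi$ and a smaller graph $G'$ (Section~\ref{sec:shrink})\;
\KwRet{$\Phi\cup\textsf{SampleTree}(G')$}\;
\caption{\textsf{SampleTree}}\label{alg:main}
\end{algorithm}

Algorithm~\ref{alg:main} gives the overall structure. In Sections~\ref{sec:cover}--\ref{sec:mpc} we may assume $N>2L$. In particular, every nonempty small set $W$ has $|W|\le\tau$ and $\delta(W)\ge1$. Apart from sparsification, each step consists of sorting, aggregation, and independent tasks of size $\tau^{O(1)}$. We fix an absolute constant $c_0$ such that a task needs $O(\tau^{c_0})$ words and a level needs $O(N\tau^{c_0})$ words in total.

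\section{Covering the Small Sets}\label{sec:cover}

\begin{definition}
A family $\cR$ of vertex sets, called \textbf{regions}, \textbf{$\kappa$-covers} a set $W$ if $W$ has a partition $A_1,\dots,A_r$ such that each $A_i$ lies inside a region and $\sum_i\delta(A_i)\le\kappa\,\delta(W)$. A \textbf{$\kappa$-cover} is a family of $N\tau^{O(1)}$ regions of size at most $L$ that contains all singletons and $\kappa$-covers every small set.
\end{definition}

\begin{lemma}\label{lem:cover}
Let $\Omega\subseteq V$. With $|\Omega|\tau^{O(1)}$ independent tasks, each making $\tau^{O(1)}$ adaptive queries, one can compute $|\Omega|\tau^{O(1)}$ regions of size at most $L$ that, with probability $1-n^{-10}$, $7$-cover every small subset of $\Omega$. The tasks read only the adjacency lists of vertices of $\Omega$ with at most $\tau$ neighbors. In particular, a $7$-cover can be computed in $O(1)$ AMPC rounds.
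\end{lemma}

The rest of this section proves Lemma~\ref{lem:cover}. The AMPC algorithm uses only $\Omega=V$.

\subsection{The Token Process}

Fix an edge $vx$ with $v\in\Omega$. Put $u=w(vx)/(4\tau)$, and view each edge $e$ as $\lfloor w(e)/u\rfloor$ parallel \emph{strands} of capacity one. Every vertex outside $\Omega$, and every vertex with more than $\tau$ neighbors, is a \emph{sink}. Each other vertex is a sink independently with probability $1/(2\tau)$. Its coin is tossed when it is first reached.

We maintain an integral flow on the strands, a set $D$ of \emph{dead} vertices, and some \emph{tokens} placed on vertices. All three are initially empty. There is one basic operation.

\medskip\noindent\textsf{Search}$(z)$, for $z\notin D$. Run a breadth-first search from $z$ in the residual graph, stopping at the first sink, which may be $z$ itself.
\begin{itemize}
\item If a sink is found, the search \emph{succeeds}. Send one unit of flow from $z$ along the path, and create a new token at $z$.
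\item Otherwise, add all reached vertices to $D$. Then, while some token is on a dead vertex, move it along a strand that carries flow out of that vertex and that no token has used before.
\end{itemize}

The procedure \textsf{Explore}$(v,x)$ calls \textsf{Search}$(v)$ and, if this succeeds, runs $I$ \emph{generations}. A generation handles, one at a time, the tokens that existed at its start. For each of them, it calls \textsf{Search} at the token's current position, repeatedly, until a call succeeds. Each generation therefore doubles the number of tokens. The output is the final set $D$. The procedure aborts if it reaches more than $L$ distinct vertices, so it makes $O(\tau L)$ queries.

\begin{lemma}\label{lem:invariant}
The token moves are always possible. After each search, every strand leaving $D$ has its own token sitting at its outer end.
\end{lemma}

\begin{proof}
The set $D$ contains no sink, and no residual arc leaves it. A failed search clearly preserves this. An augmenting path ends at a sink, so it never enters $D$, and a successful search preserves it too. Thus the flow on strands touching $D$ never changes again, and every strand between $D$ and $V\setminus D$ carries flow out of $D$.

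At a dead vertex, the outflow equals the inflow plus the number of tokens created there. Each arrival of a token uses a different incoming unit of flow. So an unused outgoing strand exists whenever a token is present. The moves terminate because no strand is used twice.

The number of strands leaving $D$ equals the net outflow of $D$, which is the number of tokens created at vertices of $D$. Each of these tokens is now outside $D$, so it has used such a strand. Hence all these strands have been used. Tokens move only from dead vertices, so a token that used one of them is still at its outer end.
\end{proof}

\subsection{Peeling a Small Set}

The number of tokens inside a small set cannot keep growing, because their flow must cross its boundary. When the growth stalls, many tokens have left the set, and the dead vertices form a part that is worth peeling off.

\begin{lemma}\label{lem:peel}
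Let $U\subseteq\Omega$ be small and nonempty. Let $vx$ be a heaviest edge leaving $U$, with $v\in U$. With probability at least $1/4$, the output of \textsf{Explore}$(v,x)$ contains a nonempty set $A\subseteq U$ with
\[
\delta(U\setminus A)\le\delta(U)-\delta(A)/7.
\]
\end{lemma}

\begin{proof}
With probability at least $1/2$, the set $U$ contains no sink. Consider the process without the abort rule. It reaches at most $2^I$ sinks, and each newly reached vertex is a sink with probability at least $1/(2\tau)$. So it reaches at most $2\tau2^I=L/4$ vertices in expectation, and the abort has probability at most $1/4$. Assume from now on that $U$ has no sink and that there is no abort.

We claim that at some moment the set $A=D\cap U$ contains $v$ and satisfies
\begin{equation}\label{eq:peel}
w(A,U\setminus A)\le\tfrac34\,w(A,V\setminus U).
\end{equation}
This suffices. The drop $\delta(U)-\delta(U\setminus A)$ is the difference of the two weights in~\eqref{eq:peel}, and $\delta(A)$ is their sum.

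At most $\tau$ edges touch $U$, and rounding to strands loses less than $u$ on each. If $v\in A$, the total loss is at most $\tau u=w(vx)/4\le w(A,V\setminus U)/4$. If the first search fails, then $v\in D$ and no strand leaves $D$, so~\eqref{eq:peel} holds. Assume that it succeeds.

After $i$ generations, let $g_i$ be the number of tokens in $U$, and let $e_i$ be the number of token moves from $U$ to $V\setminus U$ so far. Then
\[
\Psi_i:=g_i+2e_i=\#\{\text{tokens created in }U\}+\#\{\text{token moves into or out of }U\}.
\]
At most $4\tau^2$ strands leave $U$. This bounds the second term. It also bounds the first term, which is the net outflow of $U$. So $\Psi_i\le8\tau^2$, while $\Psi_0=1$.

A token that is in $U$ at the start of a generation either leaves $U$ during it, or is in $U$ when its search succeeds. Therefore $\Psi_{i+1}\ge\Psi_i+g_i$. If $g_i>e_i/2$, then $\Psi_i<5g_i$ and so $\Psi_{i+1}>\frac65\Psi_i$. By the choice of $I$, this cannot hold for all $i<I$.

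Take $i$ with $g_i\le e_i/2$, and let $A=D\cap U$ at that moment. Since $\Psi_i\ge1$, we have $e_i\ge1$. The first move of any token is from $v$, so $v\in A$. The $e_i$ moves used distinct strands from $A$ to $V\setminus U$, so $ue_i\le w(A,V\setminus U)$. By Lemma~\ref{lem:invariant}, at most $g_i$ strands join $A$ to $U\setminus A$. Hence
\[
w(A,U\setminus A)\le ug_i+\tau u\le\left(\tfrac12+\tfrac14\right)w(A,V\setminus U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For each $v\in\Omega$ with at most $\tau$ neighbors and each edge $vx$, run \textsf{Explore}$(v,x)$ independently $O(\tau\log n)$ times. The regions are the outputs and the singletons of $\Omega$. There are at most $n^\tau$ nonempty small sets. So with probability $1-n^{-10}$, the conclusion of Lemma~\ref{lem:peel} holds for each of those inside $\Omega$ in some run.

Given a small $W\subseteq\Omega$, remove the resulting part $A$ and repeat on $W\setminus A$, which is again small. The inequalities telescope to $\sum_i\delta(A_i)\le7\delta(W)$.
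\end{proof}

\section{From Regions to Clusters}\label{sec:cluster}

For a partition of $V$ into clusters, let $b(v)$ be the weight of the edges from $v$ to other clusters, and let $b(W)=\sum_{v\in W}b(v)$. Note that $b(C)=\delta(C)$ for a cluster $C$.

\begin{definition}\label{def:cluster}
A \textbf{$(\beta,\gamma)$-clustering}, for $\beta,\gamma\ge1$, is a partition of $V$ into clusters of size at most $2L$ such that
\begin{enumerate}
\item $b(W)\le\beta\,\delta(W)$ for every small set $W$;
\item $\min\{b(A),b(C\setminus A)\}\le\gamma\,w(A,C\setminus A)$ for every cluster $C$ and every $A\subseteq C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cluster}
Given a $\kappa$-cover $\cR$, one can compute w.h.p., in $O(1)$ MPC rounds, a $(\beta,\gamma)$-clustering with $\beta=O(\kappa\log^4n)$ and $\gamma=O(\log^2n)$.
\end{lemma}

The algorithm has three steps, one per subsection. It gives each vertex a price, cuts the graph into pieces whose boundaries are paid for by the prices, and refines the pieces to obtain the second property.

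\subsection{Assigning Prices}

Let $\mu_j=2^j/\tau$ for $0\le j\le J$, where $J=O(\log n)$ is the least index with $\mu_J>w(E)$. For each region $R$ and each $j$, compute a set $S(R,j)$ that minimizes
\[
\delta(S)-\mu_j|S|\qquad\text{over }S\subseteq R.
\]
As in flow-based cut improvement~\cite{LaR}, this is one minimum cut computation on one machine. For $S=S(R,j)$, optimality gives
\begin{align}
\delta(S)-\delta(S\setminus A)&\le\mu_j|A| &&\text{for }A\subseteq S,\label{eq:remove}\\
\mu_j|A\setminus S|\le\delta(S\cup A)-\delta(S)&\le\delta(A) &&\text{for }A\subseteq R.\label{eq:add}
\end{align}
The \emph{level} of $v$ is the least $j$ such that $v\in S(R,j)$ for some $R$. It exists because $S(\{v\},J)=\{v\}$. A vertex of level $j$ has \emph{price} $y(v)=\mu_j$. Let $Y_j$ be the set of vertices of level at most $j$, with $Y_{-1}=\emptyset$.

\begin{lemma}\label{lem:price}
Every small set $W$ has $y(W)\le(2J\kappa+1)\,\delta(W)$.
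\end{lemma}

\begin{proof}
Sum~\eqref{eq:add} over the parts of $W$ given by the cover. This yields $\mu_j|W\setminus Y_j|\le\kappa\,\delta(W)$ for every $j$. Hence
\[
y(W)\le\mu_0|W|+\sum_{j=1}^J2\mu_{j-1}|W\setminus Y_{j-1}|\le\delta(W)+2J\kappa\,\delta(W).\qedhere
\]
\end{proof}

\subsection{Forming Pieces}

Call a set \emph{admissible} if it has the form $Z=Y_{j-1}\cup\bigcup_{R\in\cR'}S(R,j)$ for some $j$ and some $\cR'\subseteq\cR$. The next bound does not depend on how many sets are united or on how they overlap.

\begin{lemma}\label{lem:union}
If $Z$ is admissible, then $w(W\cap Z,W\setminus Z)\le y(W)+\delta(W)$ for every $W\subseteq V$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:sat}
\delta(Z)-\delta(Z\setminus A)\le y(A)\qquad\text{for all }A\subseteq Z.
\end{equation}
Build the admissible set from $\emptyset$ by adding all sets $S(R,0)$, then all sets $S(R,1)$, and so on, ending with the chosen sets $S(R,j)$. When a set $S=S(R,i)$ is added, every new vertex has price exactly $\mu_i$.

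Suppose that~\eqref{eq:sat} holds for the current set $Z$, and let $Z'=Z\cup S$. Given $A\subseteq Z'$, put $A_1=A\setminus Z\subseteq S$ and $A_2=A\cap Z$. Submodularity of $\delta$, with~\eqref{eq:remove} and~\eqref{eq:sat}, gives
\begin{align*}
\delta(Z')-\delta(Z'\setminus A_1)&\le\delta(S)-\delta(S\setminus A_1)\le\mu_i|A_1|=y(A_1),\\
\delta(Z'\setminus A_1)-\delta(Z'\setminus A)&\le\delta(Z)-\delta(Z\setminus A_2)\le y(A_2).
\end{align*}
Their sum is~\eqref{eq:sat} for $Z'$.

Now take $A=W\cap Z$. The left side of~\eqref{eq:sat} equals $w(A,V\setminus Z)-w(A,Z\setminus W)$, which is at least $w(A,W\setminus Z)-\delta(W)$.
\end{proof}

We choose $O(\log^3n)$ admissible \emph{test sets}. They include every $Y_j$. In addition, for each $j$ and each rate $p=2^{-a}$ with $1\le a\le\lceil\log_2(2|\cR|)\rceil$, we take $O(\log n)$ independent admissible sets in which $\cR'$ contains each region independently with probability $p$. Two vertices are in the same \emph{piece} if they belong to the same test sets. The pieces are found by sorting.

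\begin{lemma}\label{lem:pieces}
The partition into pieces satisfies $b(W)=O(\kappa\log^4n)\,\delta(W)$ for every small $W$. W.h.p., every piece has at most $2L$ vertices.
\end{lemma}

\begin{proof}
An edge between two pieces crosses some test set $Z$. So $b(W)\le\delta(W)+2\sum_Zw(W\cap Z,W\setminus Z)$, and the first claim follows from Lemmas~\ref{lem:price} and~\ref{lem:union}.

All vertices of a piece have the same level $j$. For $v$ of level $j$, let $\cR(v)=\{R:v\in S(R,j)\}$, which is nonempty. Call another vertex $v'$ of level $j$ \emph{close} to $v$ if $|\cR(v)\cap\cR(v')|\ge|\cR(v)|/2$. Regions have size at most $L$, so at most $2L$ vertices, counting $v$, are close to $v$.

Suppose that $v'$ is not close to $v$, and let $r=\max\{|\cR(v)|,|\cR(v')|\}$. The larger of the two families has at least $r/2$ regions outside the smaller one. Take a rate $p\in[1/(4r),1/(2r)]$. With probability at least $1-e^{-1/8}$, one of these regions is sampled. Independently, with probability at least $1/2$, no region of the smaller family is sampled. If both happen, the test set separates $v$ from $v'$. So w.h.p.\ all such pairs are separated.
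\end{proof}

\subsection{Refining the Pieces}

The last step is the usual decomposition into well-linked sets~\cite{R02,RST}. Each piece is handled on one machine.

\begin{lemma}\label{lem:refine}
Each piece can be split in polynomial time so that the resulting clusters have the second property of Definition~\ref{def:cluster} with $\gamma=O(\log^2n)$. If $b_0$ and $b$ refer to the partitions before and after splitting, then $b(W)\le2b_0(W)+O(\log n)\,\delta(W)$ for every $W\subseteq V$.
\end{lemma}

Lemmas~\ref{lem:pieces} and~\ref{lem:refine} together prove Lemma~\ref{lem:cluster}.

\section{Shrinking the Graph}\label{sec:shrink}

In this section we prove the following lemma and deduce Theorem~\ref{thm:ampc}.

\begin{lemma}\label{lem:shrink}
Suppose we are given a $(\beta,\gamma)$-clustering with $\beta\le\log^{O(1)}n$. In $O(1)$ AMPC rounds, or $O(\log\log n)$ MPC rounds, one can sample a rooted forest $\Phi$, with locations and capacities, that has $O(N)$ nodes including $V$. Let $G'$ be obtained from $G$ by contracting the graph vertices of each tree into its root. Then:
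\begin{enumerate}
\item w.h.p., $G'$ has $O(M\log^2n/\tau)$ vertices;
\item every edge of $\Phi$ has capacity at least $\delta(A)$, where $A$ is the set of graph vertices below it;
\item for every $X\subseteq V$, if $X'$ is the set of roots located in $X$, then
\[
\E\big[\load_\Phi(X)+\delta_{G'}(X')\big]=O(\beta^2\gamma\log^2n)\,\delta(X).
\]
\end{enumerate}
\end{lemma}

Let $H$ be the graph obtained by contracting each cluster. It has at least two nodes, and the node $C$ has weighted degree $\delta(C)$. Let $P$ be the transition matrix of the lazy random walk on $H$. Thus $P(C,C)=1/2$ and $P(C,C')=w(C,C')/(2\delta(C))$. The measure $C\mapsto\delta(C)$ is stationary for $P$. So for every set $\cA$ of clusters,
\begin{equation}\label{eq:cross}
\sum_C\delta(C)\Pr[\text{the walk from $C$ enters or leaves $\cA$ within $\ell$ steps}]\le\ell\,\delta_H(\cA).
\end{equation}
Any cut of $G$ can be rounded to a cut of $H$.

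\begin{observation}\label{obs:round}
For $X\subseteq V$, let $\cA(X)$ be the set of clusters with $b(C\cap X)>\delta(C)/2$, and let $m_C=\min\{b(C\cap X),b(C\setminus X)\}$. Then $\sum_Cm_C\le\gamma\,\delta(X)$ and $\delta_H(\cA(X))\le(1+\gamma)\,\delta(X)$.
\end{observation}

\begin{proof}
The first bound is the sum of the second property in Definition~\ref{def:cluster} over all clusters. Call $v\in C$ \emph{misplaced} if exactly one of $v\in X$ and $C\in\cA(X)$ holds. The misplaced vertices of $C$ have total $b$-weight $m_C$. An edge leaving $\cA(X)$ either crosses $X$ or has a misplaced end.
\end{proof}

\subsection{Choosing Leaders}

We use the higher-order Cheeger inequality. The \emph{conductance} of a set is its boundary weight divided by the sum of its weighted degrees.

\begin{lemma}[Lee, Oveis Gharan, and Trevisan~{\cite[Theorem 1.2]{LOT}}]\label{lem:lot}
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the normalized Laplacian of a weighted graph with at least $2k$ vertices, where $k\ge2$. There are $k$ disjoint nonempty sets, each of conductance $O(\sqrt{\lambda_{2k}\log k})$.
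\end{lemma}

\begin{lemma}\label{lem:rank}
For $\ell=\Theta(\beta^2\log^2n)$ with a large enough constant, $\sum_{C'}\max_CP^\ell(C,C')=O(M/\tau)$.
\end{lemma}

\begin{proof}
Let $k=\lceil2M/\tau\rceil\ge2$. We first find a matrix $B$ of rank less than $2k$ whose entries are within $1/n$ of those of $P^\ell$. If $H$ has fewer than $2k$ nodes, take $B=P^\ell$.

Otherwise, consider any $k$ disjoint nonempty sets of clusters. One of them has a small union $W$, so its conductance in $H$ is $\delta(W)/b(W)\ge1/\beta$. Lemma~\ref{lem:lot} gives $\lambda_{2k}=\Omega(1/(\beta^2\log n))$. Conjugating $P$ by the square root of the degree matrix gives a symmetric matrix with eigenvalues $1-\lambda_i/2\in[0,1]$. Let $B$ keep only the terms $i<2k$ in the resulting expansion of $P^\ell$. Each entry changes by at most $\sqrt{w(E)}\,e^{-\ell\lambda_{2k}/2}\le1/n$.

Every row of $B$ has $\ell_1$-norm at most $2$. Among the rows, choose a basis of the row space that spans the largest volume (a barycentric spanner~\cite{AK}). By Cramer's rule, every row is a combination of the basis rows with coefficients in $[-1,1]$. Therefore
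\[
\sum_{C'}\max_CP^\ell(C,C')\le1+\sum_{\text{basis rows }C}\ \sum_{C'}|B(C,C')|\le1+4k.\qedhere
\]
\end{proof}

The algorithm never computes $B$. From each cluster $C$, it runs $\tau$ independent walks of length $\ell$, and it records the empirical distribution $q_C$ of their endpoints. It then draws one shared family of exponential variables $\xi$ and sets $\ldr(C)=\sigma(q_C)$, as in Lemma~\ref{lem:clock}.

To generate the walks, we sample, for each walk index and each time step, an independent random successor of every node of $H$. Following the successors takes one AMPC round, or $O(\log\ell)$ MPC rounds by pointer doubling. Walks from the same node are independent, which is all we use.

\begin{lemma}\label{lem:leaders}
The leader $\ldr(C)$ has law $P^\ell(C,\cdot)$. W.h.p., there are $O(M\log^2n/\tau)$ distinct leaders.
\end{lemma}

\begin{proof}
The law of $\ldr(C)$ is $\E[q_C]=P^\ell(C,\cdot)$. By the Chernoff bound, w.h.p.\ $q_C(C')\le2P^\ell(C,C')+O(\log n/\tau)$ for all pairs. Let $q^*(C')=\max_Cq_C(C')$. Since $N\le M+1$, Lemma~\ref{lem:rank} gives $\sum_{C'}q^*(C')=O(M\log n/\tau)$.

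Fix the walks. By Lemma~\ref{lem:clock}, w.h.p.\ all the minima defining the leaders are at most $3\ln n$. Then every leader $C'$ satisfies $\xi(C')\le3q^*(C')\ln n$. These events are independent for different $C'$, and their probabilities sum to $O(M\log^2n/\tau)$. A second Chernoff bound finishes the proof.
\end{proof}

\subsection{Building the Forest}

Independently of the leaders, each cluster $C$ picks a \emph{center} $z_C$, equal to $v\in C$ with probability $b(v)/\delta(C)$. Let $G_C$ be $G[C]$ together with an edge of weight $b(v)$ from each $v\ne z_C$ to $z_C$. This graph is connected, since every component of $G[C]$ has an edge leaving $C$. One machine samples a tree $T_C$ for $G_C$ by Lemma~\ref{lem:racke}.

For each distinct leader $C'$, we create a new root node located at $z_{C'}$. For each cluster $C$, we join the node $z_C$ of $T_C$ to the root created for $\ldr(C)$ by an edge of capacity $\delta(C)$. The result is the forest $\Phi$.

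\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Item 1 is Lemma~\ref{lem:leaders}. Item 2 is clear for the edges at the roots. Below an edge of $T_C$ lies a set $A\subseteq C\setminus\{z_C\}$, and $\delta_{G_C}(A)=w(A,C\setminus A)+b(A)=\delta(A)$.

For item 3, let $[v\mid v']$ be $1$ if $X$ separates $v$ from $v'$, and $0$ otherwise. Define
\[
\Sigma_1=\sum_C\sum_{v\in C}b(v)\,[v\mid z_C],\qquad \Sigma_2=\sum_C\delta(C)\,[z_C\mid z_{\ldr(C)}].
\]
Given the centers, the trees $T_C$ contribute $O(\log n)(\delta(X)+\Sigma_1)$ to the load in expectation. The edges at the roots contribute $\Sigma_2$. Next, suppose that an edge $vv'$ between clusters $C\ni v$ and $C'\ni v'$ crosses $X'$ in $G'$. Then $X$ separates two consecutive terms of
\[
z_{\ldr(C)},\ z_C,\ v,\ v',\ z_{C'},\ z_{\ldr(C')}.
\]
So $\delta_{G'}(X')\le\delta(X)+\Sigma_1+\Sigma_2$.

By Observation~\ref{obs:round},
\[
\E[\Sigma_1]=\sum_C\frac{2\,b(C\cap X)\,b(C\setminus X)}{\delta(C)}\le2\sum_Cm_C\le2\gamma\,\delta(X).
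\]
If $[z_C\mid z_{\ldr(C)}]=1$, then one of three cases occurs.
\begin{itemize}
\item The center $z_C$ is misplaced. This has probability $m_C/\delta(C)$, so this case contributes at most $\sum_Cm_C$ to $\E[\Sigma_2]$.
\item The center $z_{\ldr(C)}$ is misplaced. By stationarity, this contributes at most $\sum_{C,C'}\delta(C)P^\ell(C,C')\,m_{C'}/\delta(C')=\sum_{C'}m_{C'}$.
\item Exactly one of $C$ and $\ldr(C)$ is in $\cA(X)$. By~\eqref{eq:cross}, this contributes at most $\ell\,\delta_H(\cA(X))$.
\end{itemize}
Hence $\E[\Sigma_2]\le(2\gamma+\ell(1+\gamma))\,\delta(X)$, and the total is $O(\ell\gamma)\,\delta(X)$.
\end{proof}

\subsection{The Final Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ampc}]
Run Algorithm~\ref{alg:main}. The vertices of $G'$ are the roots of $\Phi$, so the union of $\Phi$ and the recursive tree $T'$ is a tree $T$. A node of $T'$ located at a root inherits the location of that root.

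The edges of $\Phi$ have enough capacity by Lemma~\ref{lem:shrink}. So do the edges of $T'$, since $G'$ is a contraction. Sparsification only increases cuts, so $T$ is a decomposition tree of the graph given to this call. Moreover,
\[
\load_T(X)=\load_\Phi(X)+\load_{T'}(X').
\]
With $\kappa=7$ we have $\beta=O(\log^4n)$ and $\gamma=O(\log^2n)$. Condition on $\Phi$, apply the guarantee of the recursive call to $X'$, and then apply Lemma~\ref{lem:shrink}. This shows that each level multiplies the quality by $O(\log^{12}n)$, including the factor $4$ from sparsification.

Each level takes $O(1)$ rounds and multiplies the total weight by at most $4$. It reduces the number of vertices from $N$ to $O(N\log^6n/\tau)\le N/\sqrt\tau$. In particular, $T$ has $O(n)$ nodes.

For the first statement, take $\tau=\lceil n^{\epsilon/c_0}\rceil$ at every level. There are $O(1/\epsilon)$ levels, and the memory bounds follow from the definition of $c_0$.

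For the second statement, take
\[
\tau=\Big\lceil\min\big\{n^{\epsilon/c_0},\ \max\{\log^{13}n,\ (n/N)^{1/c_0}\}\big\}\Big\rceil.
\]
Then $N\tau^{c_0}=\tO(n)$. After the first level we have $n/N\ge2$. Each later level either raises $n/N$ to at least the power $1+1/(2c_0)$, or multiplies it by at least $n^{\epsilon/(2c_0)}$. So there are $O(\log\log n)$ levels.
\end{proof}

\section{MPC Algorithm for Decomposition Trees}\label{sec:mpc}

All steps of Algorithm~\ref{alg:main} except line~\ref{line:cover} take $O(\log n)$ MPC rounds. We replace that line by a procedure that starts from a poor cover and improves it. Random walks tell us which parts of the graph to gather, and the token process then runs inside single machines. Throughout this section, $\tau=\lceil n^{\epsilon/c_0}\rceil$.

Fix a clustering and an integer $2\le\ell\le\tau$. From each node $C$ of $H$, run $O(\tau^2\log n)$ independent walks of length $\ell$. Let $\Gamma(C)$ be the set of nodes they visit, including $C$. W.h.p.,
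\begin{equation}\label{eq:gamma}
C'\in\Gamma(C)\quad\text{whenever }P^i(C,C')\ge\tau^{-2}\text{ for some }i\le\ell.
\end{equation}
The next proof uses the entropy method for random walks; see~\cite{BDKY}.

\begin{lemma}\label{lem:entropy}
Assume~\eqref{eq:gamma}. Let $\cA$ be a set of at most $\tau$ nodes of $H$, and let $\nu=\sum_{C\in\cA}\delta(C)$. Then $\cA$ can be split into groups, each inside some $\Gamma(C)$, so that the edges between groups have weight at most
\[
O\big(\nu\sqrt{\log n/\ell}\big)+\ell\,\delta_H(\cA).
\]
\end{lemma}

\begin{proof}
Assume $\cA\ne\emptyset$. Let $Q$ be the walk on $\cA$ that follows $P$ but stays in place instead of leaving $\cA$. It is reversible with respect to $C\mapsto\delta(C)/\nu$. Write $p^i_C=Q^i(C,\cdot)$.

Draw $C$ from the stationary distribution and $C'$ from $Q(C,\cdot)$. Let $h_i\in[0,\ln\tau]$ be the expected entropy of $p^i_C$. We have $p^{i+1}_C=\E[p^i_{C'}\mid C]$, and $C'$ is also stationary. So, with $\mathrm{KL}$ denoting relative entropy,
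\[
h_{i+1}-h_i=\E\big[\mathrm{KL}(p^i_{C'}\,\|\,p^{i+1}_C)\big].
\]
For some $i<\ell$, this is at most $\ln\tau/\ell$. Put $\zeta=\sqrt{2\ln\tau/\ell}$. The inequalities of Pinsker and Jensen give $\E\|p^i_{C'}-p^{i+1}_C\|_1\le\zeta$. Given $C$, we have $C'=C$ with probability at least $1/2$, so $\E\|p^i_C-p^{i+1}_C\|_1\le2\zeta$. Thus $\E\|p^i_C-p^i_{C'}\|_1\le3\zeta$, which says that
\[
\sum_{\{C,C'\}\subseteq\cA}w(C,C')\,\|p^i_C-p^i_{C'}\|_1\le3\zeta\nu.
\]

Group the nodes $C$ by the value $r(C)=\sigma(p^i_C)$ from Lemma~\ref{lem:clock}. The expected weight between groups is at most $3\zeta\nu$. Then make every node with $C\notin\Gamma(r(C))$ a group of its own. By reversibility, the expected total degree of these nodes is
\[
\sum_{r\in\cA}\delta(r)\sum_{C\in\cA\setminus\Gamma(r)}p^i_r(C).
\]
The walks $P$ and $Q$ agree until $P$ leaves $\cA$. So by~\eqref{eq:gamma}, the inner sum is at most $\tau\cdot\tau^{-2}$ plus the probability that the $P$-walk from $r$ leaves $\cA$ within $\ell$ steps. By~\eqref{eq:cross}, the total is at most $\nu/\tau+\ell\,\delta_H(\cA)$. Since $\ell\le\tau$, some outcome has the claimed weight.
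\end{proof}

\begin{lemma}\label{lem:improve}
There is $\Lambda=O(\log^5n)$ such that, for $2\le\ell\le\tau$, a $\kappa$-cover can be turned w.h.p.\ into a $\Lambda(\ell+\kappa/\sqrt\ell)$-cover in $O(\log\ell)$ MPC rounds.
\end{lemma}

\begin{proof}
Compute a clustering by Lemma~\ref{lem:cluster}, and compute the sets $\Gamma(C)$ by pointer doubling. Let $\Omega_C\subseteq V$ be the union of the clusters in $\Gamma(C)$. It has size $\tau^{O(1)}$.

We first check how well the sets $\Omega_C$ cover a small set $W$. Let $\cA=\cA(W)$. Every cluster of $\cA$ meets $W$, so $|\cA|\le\tau$. Also $\nu\le2b(W)\le2\beta\,\delta(W)$ and $\delta_H(\cA)\le(1+\gamma)\delta(W)$. Partition $W$ according to the groups of Lemma~\ref{lem:entropy}, with a separate part $W\cap C$ for each $C\notin\cA$. Each part lies in some $\Omega_C$.

An edge between two parts either joins two groups or has an end in some $W\cap C$ with $C\notin\cA$. By Observation~\ref{obs:round}, edges of the second kind weigh at most $\gamma\,\delta(W)$. So the boundaries of the parts sum to
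\[
O\big(\gamma\ell+\beta\sqrt{\log n/\ell}\big)\,\delta(W).
\]

Now send each $\Omega_C$ to one machine, together with the adjacency lists of its vertices that have at most $\tau$ neighbors. That machine runs Lemma~\ref{lem:cover} with $\Omega=\Omega_C$. Each part of $W$ is small, so the resulting regions cover $W$ with a further factor $7$. They have size at most $L$. Their number is $N\tau^{O(1)}$, regardless of the number of regions we started with.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
The singletons form a $\kappa$-cover with $\kappa=2w(E)\le n^{O(1)}$. Put $\ell=\min\{\tau,\lfloor\kappa^{2/3}\rfloor\}$. As long as $\ell\ge(2\Lambda)^4$, apply Lemma~\ref{lem:improve} and update $\kappa$ and $\ell$. Since $\ell\le\kappa/\sqrt\ell$, the new value of $\kappa$ is at most
\[
2\Lambda\kappa/\sqrt\ell\le\kappa/\ell^{1/4}.
\]
So an iteration takes $O(\log\ell)$ rounds and decreases $\log\kappa$ by at least $\frac14\log\ell$. All iterations together take $O(\log n)$ rounds. Since $\tau\ge(2\Lambda)^4$, they end with $\kappa=O(\Lambda^6)$.

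Use this cover in line~\ref{line:cover} of Algorithm~\ref{alg:main}. The proof of Theorem~\ref{thm:ampc} applies, now with a loss of $\log^{O(1)}n$ on each of the $O(1/\epsilon)$ levels.
\end{proof}

\section{Algorithms for Approximate Cut Problems}\label{sec:apps}

Our tree is a union of edge-disjoint \emph{blocks}: each tree $T_C$ with its edge to a root, and the tree of the last call. A block fits on one machine, and a path uses edges of at most two blocks from each of the $O(1)$ levels.

Hence, for any choice of root, we can orient $T$ and process the blocks by depth in $O(1)$ MPC rounds. This evaluates any bottom-up recurrence in which a node adds up $O(1)$ numbers from each child, and any top-down recurrence that passes $O(1)$ numbers to the children.

\begin{proof}[Proof of Theorem~\ref{thm:apps}]
Sample $O(\log n)$ trees of quality $\alpha=(\log n)^{O(1/\epsilon)}$ in parallel. Solve the problem on each tree, and return the solution that is best in the input graph. For a fixed optimal cut $X^*$, Markov's inequality shows that w.h.p.\ some tree has $\load_T(X^*)\le2\alpha\,\delta(X^*)$. Let $F^*$ be the set of edges counted in this load. It separates $X^*$ from $V\setminus X^*$ in $T$.

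\medskip\noindent\emph{Minimum $s$-$t$ cut and multiway cut.} Given two disjoint terminal sets, we label the nodes of $T$ with $0$ and $1$, respecting the terminals, so as to minimize the capacity of the edges with different labels. The best cost below a node $z$ with label $a$ satisfies
\[
\mathsf{cost}(z,a)=\sum_{\text{children }z'}\min\{\mathsf{cost}(z',a),\ \mathsf{cost}(z',1-a)+c(zz')\},
\]
except that it is infinite if $z$ is a terminal of the other label. We recover the labels top-down. By Observation~\ref{obs:dom}, the resulting cut has weight at most $c(F^*)$.

For multiway cut with $k$ terminals, number the terminals and solve one such instance for each of the $\lceil\log_2k\rceil$ bits. Each instance has optimum at most that of the multiway cut. The union of the cuts separates all the terminals.

\medskip\noindent\emph{Sparsest cut.} Let $\mathsf{dem}(X)$ be the demand separated by $X$. Then $\mathsf{dem}(X^*)\le\sum_{f\in F^*}\mathsf{dem}(V_f)$. So some tree edge has $c(f)/\mathsf{dem}(V_f)\le c(F^*)/\mathsf{dem}(X^*)$. We return $V_f$ for the edge of least ratio.

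For product demands, $\mathsf{dem}(V_f)$ follows from subtree sums. For listed demands, we apply to the demand graph the same contractions as to $G$. The block of $C$ then needs only the demands inside $C$ and the total demand at each vertex of $C$.

\medskip\noindent\emph{Balanced separator.} Using subtree sizes, root $T$ at a node whose removal leaves at most $n/2$ graph vertices in each component. Let $V_f$ be the side below $f$. By symmetry, assume that the root is located outside $X^*$. Then every vertex of $X^*$ is below an edge of $F^*$.

Try all powers of two in parallel, to find $B$ with $c(F^*)\le B\le2c(F^*)$. Call $f$ \emph{cheap} if $c(f)\le12B|V_f|/n$. At most $n/12$ vertices are below edges of $F^*$ that are not cheap. So at least $n/3-n/12=n/4$ vertices are below cheap edges. The topmost cheap edges have disjoint sets $V_f$ of size at most $n/2$. Unite these sets in any order until the size reaches $n/4$. The union has size at most $3n/4$, so its boundary is at most $9B$.

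\medskip\noindent\emph{Min $k$-Cut.} Call a set $F$ of tree edges \emph{useful} if every component of $T-F$ contains a graph vertex. Equivalently, $T/V-F$ is connected, where $T/V$ identifies all graph vertices. Useful sets thus form the cographic matroid of $T/V$. The cheapest one of size $k-1$ consists of the $k-1$ lightest edges outside a maximum spanning tree of $T/V$. It yields a $k$-cut of weight at most $c(F)$.

Let $X_1,\dots,X_k$ be an optimal partition. The tree edges whose ends are located in different parts have capacity $\frac12\sum_i\load_T(X_i)$. W.h.p.\ this is at most $2\alpha$ times the optimum in some sampled tree. Removing these edges leaves at least $k$ components that contain graph vertices. Restore edges at components without graph vertices until there are none, and then restore arbitrary edges until $k$ components remain. What stays removed is a useful subset of size $k-1$.

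\medskip\noindent\emph{Lower bound.} Given a 1-vs-2 Cycle instance, give its edges weight $n^2$ and add a unit-weight path through all the vertices. With one cycle, every cut has weight at least $2n^2$. With two cycles, some bisection has weight less than $n$, and it separates a random pair $s,t$ with probability at least $1/2$. A polylogarithmic approximation to any of the problems therefore distinguishes the two cases, using $O(\log n)$ parallel choices of $s,t$ where terminals are needed.
\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
View an edge $e$ as $w(e)$ unit copies, and let $k_e$ be the minimum weight of a cut separating its ends. We use the following result~\cite[Theorem 1.1]{FH}. Suppose that $1\le r_e\le k_e$, and let $\rho=\Theta(\log^2n)$. In each of $\rho$ independent trials, sample each copy of $e$ with probability $1/r_e$ and give it weight $r_e/\rho$. Then w.h.p.\ the sum of the samples preserves all cuts within a factor $1\pm\frac12$.

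Double the resulting weights and round them up. Rounding adds at most $1\le w(e)$ to each edge, so $\delta\le\tilde\delta\le4\delta$. W.h.p.\ the number of edges is $O(\rho\sum_ew(e)/r_e)$. It remains to find the estimates $r_e$, which we do by sampling, as in~\cite{GKK}.

For each $0\le j\le\lceil\log_2(2w(E))\rceil$, take $O(\log n)$ independent subgraphs that keep each copy with probability $2^{-j}$. Compute the components of all of them in parallel. Let $j_e$ be the largest $j$ such that the ends of $e$ are connected in all subgraphs of rate $2^{-j}$.

If $k_e\le2^{j-1}$, then each such subgraph separates the ends with probability at least $1/2$. So w.h.p.\ $r_e=\max\{1,2^{j_e-1}\}$ is at most $k_e$, and $j_e$ is not the last index.

At rate $p$, the weight between different components is $O(N/p)$ w.h.p.~\cite{KKT}. To see this, scan the copies and toss a coin only for those joining two current components; there are at most $N-1$ successes. An edge with $j_e=j$ joins different components in one of the $O(\log n)$ subgraphs of rate $2^{-j-1}$. These edges therefore contribute $O(N\log n)$ to $\sum_ew(e)/r_e$. Summing over $j$ gives $O(N\log^2n)$, as required.
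\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
The variables $\xi(j)/p(j)$ are independent exponentials with rates $p(j)$, which gives the first two claims. For $j$ in both supports,
\[
\Pr[\sigma(p)=\sigma(q)=j]=\Big(\sum_i\max\Big\{\frac{p(i)}{p(j)},\frac{q(i)}{q(j)}\Big\}\Big)^{-1}\ge\frac{\min\{p(j),q(j)\}}{\sum_i\max\{p(i),q(i)\}}.
\]
Let $\theta=\|p-q\|_1/2$. The sum over $j$ is at least $(1-\theta)/(1+\theta)\ge1-2\theta$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:cluster}}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Let $h=\lceil\log_{3/2}w(E)\rceil$ and $\eta=1/(4h)$. Start with the pieces as clusters, and let $b'$ refer to the current partition. For a cluster $C$, the algorithm of Leighton and Rao~\cite{LR} approximates
\[
\min_{A\subseteq C}\ \frac{w(A,C\setminus A)}{\min\{b'(A),b'(C\setminus A)\}}
\]
within $O(\log n)$ in polynomial time, where the minimum is over sets with a positive denominator. If it finds no cut of ratio below $\eta$, then $C$ has the required property with $\gamma=O(\log^2n)$.

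Otherwise it finds $A_0$ with $b'(A_0)\le\delta(C)/2$ and $w(A_0,C\setminus A_0)<\eta\,b'(A_0)$. By a minimum cut computation, choose $A\subseteq A_0$ minimizing $w(A,C\setminus A)-\eta\,b'(A)$. The minimum is negative, so $A\ne\emptyset$. Split $C$ into the \emph{light side} $A$ and $B=C\setminus A$, and continue on both.

We have $\delta(A)\le(1+\eta)\delta(C)/2\le\frac23\delta(C)$ and $\delta(B)\le\delta(C)$. So each vertex is on the light side at most $h$ times.

Fix $W\subseteq V$. Comparing $A$ with $A\setminus W$ gives
\[
w(A\cap W,B)\le\eta\,b'(A\cap W)+w(A\cap W,A\setminus W).
\]
Let $\partial_A$ be the weight of the edges crossing $W$ that have an end in $A$. The split increases $b'(W)$ by
\[
w(A\cap W,B)+w(B\cap W,A)\le2w(A\cap W,B)+w(B\cap W,A\setminus W)\le2\eta\,b'(A\cap W)+2\partial_A.
\]
The values $b'(v)$ only grow, so they never exceed the final values $b(v)$. Over all splits, the terms $b'(A\cap W)$ therefore sum to at most $h\,b(W)$, and the terms $\partial_A$ sum to at most $2h\,\delta(W)$. Hence
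\[
b(W)\le b_0(W)+\tfrac12b(W)+4h\,\delta(W),
\]
and the lemma follows.
\end{proof}

\end{document}
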